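# The Range of the XY Reduction in Josephson Junction Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The range of inductances in which an overdamped Josephson array reduces exactly to an XY-type system is determined. For every rectangular array with at least two cells and branch inductance $L$, the attractor is a graph over the cut phases for all static biases and fluxes if and only if $2\pi Li_c/\Phi_0\le 1/2$. Up to this value the corrections to the XY model obey bounds independent of the array size. Beyond it, arbitrarily weak bias and flux can fold the attractor. For translation invariant mutual inductances the critical size of the array is fixed to within one lattice spacing.

## 1 Introduction

The system studied here is a rectangular grid of superconducting islands joined by identical overdamped Josephson junctions, fed by static currents and threaded by a static magnetic flux. Its state has two parts: the *cut phases*, which describe the islands, and the *mesh currents*, which circulate around the cells. In the XY model [2] the flux produced by the currents is neglected, and only the cut phases are dynamical. In the self-induced magnetic field (SIMF) models [3–6] both parts evolve. The question is how large the inductance can be before the mesh currents become independent degrees of freedom.

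In Ref. [1] Lucheroni wrote the SIMF equations in these variables and concluded that the XY model is their $L\to0$ limit. The argument is formal and gives no range of validity. Singular perturbation theory [7] justifies it for a fixed array and an unspecified small $L$. Finite inductances were studied numerically in Refs. [5,6] and perturbatively, for a few cells, in Ref. [8]. Global results are known for single junctions and monotone chains [9,10].

The strongest general tool is the theorem of Miklavčič and Romanov [11,12], reviewed in Ref. [13]: an attracting invariant graph exists if a spectral gap of the linear part exceeds twice the Lipschitz constant of the nonlinearity. For the model of Ref. [1] this is the sufficient condition $L<1/2$, in the units given below. The factor two is optimal over all nonlinearities, as shown by constructing special ones [13,14]. Such examples say nothing about a circuit whose nonlinearity is a fixed sine. Other obstructions [15] exclude normally hyperbolic manifolds, but not continuous graphs.

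Two conclusions are reached here. The first is a quantitative form of the $L\to0$ limit, valid for any inductance matrix and up to the value $1/2$ included. It is obtained by the known method of invariant cones [12,13]. The second and main one is the converse, which to my knowledge is new: above $1/2$ the reduction fails in every array with at least two cells, even if no regularity is required of the graph.

Section 2 shows the mechanism in a small circuit. Section 3 gives the general equations and the two statements, which are proved in Sections 4 and 5. Section 6 treats mutual inductances.

## 2 Two cells as an example

Currents are measured in units of the critical current $i_c$, time in units of $\hbar/2eRi_c$, and inductances in units of $\Phi_0/2\pi i_c$. Branches point to the right or upwards, and meshes are oriented clockwise.

Take two adjacent cells, with inductance $L$ in each branch. Number the bottom, left, top and right sides of the left cell $1,\dots,4$, and the bottom, top and right sides of the right cell $5,6,7$. Without bias and flux the seven gauge invariant phases obey [1]

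$$
\dot\varphi+\sin\varphi=-\frac1L M^T(MM^T)^{-1}M\varphi,\qquad
M=\begin{pmatrix}-1&1&1&-1&0&0&0\\0&0&0&1&-1&1&-1\end{pmatrix}.
$$

An exact solution is $\varphi=(\theta,\theta,\pi,\pi,\pi,\pi,\pi)$, where

$$
\theta(t)=2\arctan e^{-t},\qquad \dot\theta=-\sin\theta,\qquad \cos\theta=\tanh t. \tag{1}
$$

The corner island turns by $\pi$ while the others stay at rest. At the final equilibrium the corner mode $(1,1,0,0,0,0,0)$ decays at rate $1$. The loop mode $(0,0,0,1,-1,1,-1)$ decays at rate $1/L-1$. Thus for $L>1/2$ a mesh current relaxes more slowly than a cut phase.

This crossing of rates does not yet prevent a reduction, since the solution (1) never excites the loop. Two further effects are needed. A weak perturbation must excite the loop mode, and it must tilt this mode towards the corner mode. If their signs are suitable, the corner phase overshoots its final value and the attractor folds over the cut phases. Section 5 proves that this can always be arranged.

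## 3 General form of the equations

An $N_r\times N_c$ array has $n$ branches, $m=N_rN_c$ meshes and $k=n-m$ independent nodes. Let $A$ and $M$ be its reduced node and mesh incidence matrices. The *cut space* $\mathcal C=\operatorname{ran}A^T$ and the *cycle space* $\mathcal Z=\operatorname{ran}M^T$ are orthogonal complements in $\mathbb R^n$, with orthogonal projectors $\overline K$ and $K$.

With bias currents $T$, frustrations $f$ and mesh currents $I$, the circuit laws are

$$
\dot\varphi+\sin\varphi=M^TI+b,\qquad \mathcal LI+M\varphi=f,\qquad b=A^T(AA^T)^{-1}T.
$$

The mesh inductance matrix $\mathcal L$ is any symmetric positive definite matrix, and any flux induced by $b$ is included in $f$. The model studied in Section 5 of Ref. [1] has $\mathcal L=LMM^T$.

Put $\Lambda=M^T\mathcal L^{-1}M$, and let $\Lambda^+$ be the inverse of $\Lambda$ on $\mathcal Z$, extended by zero on $\mathcal C$. Put also $s=M^T(MM^T)^{-1}f$ and write $\varphi=p+s+q$, with $p\in\mathcal C$ and $q\in\mathcal Z$. Then $p$ represents the cut phases, $I=-\mathcal L^{-1}Mq$, and

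$$
\dot p=-\overline K\sin(p+s+q)+b,\qquad \dot q=-\Lambda q-K\sin(p+s+q). \tag{2}
$$

The XY model is the first equation with $q=0$.

Two screening parameters will be used:

$$
\beta=\max_{I\ne0}\frac{\langle I,\mathcal LI\rangle}{|M^TI|^2},\qquad
\beta'=\max_{I\neq0,\ I_{1,1}=0}\frac{\langle I,\mathcal LI\rangle}{|M^TI|^2}. \tag{3}
$$

In $\beta'$ the lower left mesh carries no current. For $\zeta=M^TI$ one has $\langle\zeta,\Lambda^+\zeta\rangle=\langle I,\mathcal LI\rangle$, so $\Lambda\ge1/\beta$ on $\mathcal Z$.

Let $\|x\|=|x|/\sqrt n$ be the root mean square norm. Since $\|\sin\varphi\|\le1$, Eq. (2) gives

$$
\|q(t)\|\le e^{-t/\beta}\|q(0)\|+\beta(1-e^{-t/\beta}),\qquad t\ge0. \tag{4}
$$

Let $\mathcal A$ be the set of states whose solutions have $q$ bounded for all real $t$. It is closed, and $\|q\|\le\beta$ on it. Modulo shifts of the island phases by $2\pi$, it is the compact global attractor. The array is called *reducible* if, for all $T$ and $f$, no two states of $\mathcal A$ have the same $p$.

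**Theorem 1.** *Let $\beta\le1/2$ and define $\ell\in(0,1]$ by $\ell+1/\ell=1/\beta$. For all $T$ and $f$, the attractor is the graph $q=h(p)$ of a periodic function on $\mathcal C$, and on it*

$$
\dot p=-\overline K\sin\big(p+s+h(p)\big)+b. \tag{5}
$$

*The function $h$ has Lipschitz constant at most $\ell$, and*

$$
\|h\|\le\beta,\qquad \|h(p)+\Lambda^+\sin(p+s)\|\le3\beta^2(1+\|b\|). \tag{6}
$$

*If $\beta<1/2$, then for every solution $\varphi$ there is a solution $\tilde\varphi$ in $\mathcal A$ such that, for $t\ge0$,*

$$
\|\varphi(t)-\tilde\varphi(t)\|\le\frac{\sqrt{1+\ell^2}}{1-\ell^2}\,\|q(0)-h(p(0))\|\,e^{-(1/\beta-1)t}. \tag{7}
$$

**Theorem 2.** *Let $N_rN_c\ge2$ and $\beta'>1/2$. There are arbitrarily small $T$ and $f$ for which $\mathcal A$ contains two states with equal cut phases and different mesh currents.*

For $\mathcal L=LMM^T$ one has $\beta=\beta'=L$. **Such an array, with at least two cells, is therefore reducible if and only if $L\le1/2$.**

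## 4 The $L\to0$ limit

Every $p$ occurs on $\mathcal A$. To see this, start at time $-t_1$ from $(p_0,0)$. The map $p_0\mapsto p(0)$ is continuous and differs from the identity by a bounded amount, so it is onto by Brouwer's theorem. The corresponding solutions have $\|q\|\le\beta$ on $[-t_1,\infty)$. Fixing $p(0)$ and letting $t_1\to\infty$ along a subsequence gives a state of $\mathcal A$.

The difference $\delta$ of two solutions obeys $\dot\delta=-\Lambda\delta-D(t)\delta$, where $D$ is diagonal with entries in $[-1,1]$. Put $x=\overline K\delta$, $y=K\delta$ and $V_r=\|y\|^2-r^2\|x\|^2$. Then

$$
\tfrac12\dot V_r\le-\frac1\beta\|y\|^2+\|y-r^2x\|\,\|x+y\|.
$$

Since $x\perp y$, the last product is at most

$$
\frac1{2r}\big(\|y\|^2+r^4\|x\|^2\big)+\frac r2\big(\|x\|^2+\|y\|^2\big)=\frac12\Big(r+\frac1r\Big)\big(\|y\|^2+r^2\|x\|^2\big).
$$

With $\nu=1/\beta-1\ge1$, the choices $r=\ell,\ 1/\ell,\ 1$ give

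$$
\dot V_\ell\le-V_\ell/\beta,\qquad \dot V_{1/\ell}\le-V_{1/\ell}/\beta,\qquad \dot V_1\le-2\nu V_1. \tag{8}
$$

For two solutions in $\mathcal A$ one has $V_\ell\le4\beta^2$ at all times. Integrating the first inequality from $-\infty$ gives $V_\ell\le0$. Hence $\mathcal A$ is the graph of an $\ell$-Lipschitz function $h$, which is periodic because $\mathcal A$ is.

On $\mathcal A$,

$$
q(t)=-\int_0^\infty e^{-\Lambda\tau}K\sin\varphi(t-\tau)\,d\tau,\qquad \|\dot\varphi\|\le\sqrt2\,\|\dot p\|\le\sqrt2\,(1+\|b\|).
$$

Replacing $\varphi(t-\tau)$ by $\varphi(t)$ changes the integral by at most $\sqrt2\,\beta^2(1+\|b\|)$. Replacing $\varphi(t)$ by $p+s$ changes it by at most $\beta^2$. This proves Eq. (6).

Now let $\ell<1$ and $\rho=\|q(0)-h(p(0))\|$. Compare $\varphi$ with the solution in $\mathcal A$ that has the same $p$ at a time $t_1>0$. Then $V_{1/\ell}(t_1)\ge0$, so Eq. (8) gives $\|x\|\le\ell\|y\|$ on $[0,t_1]$. At $t=0$ one has $\|y\|\le\rho+\ell\|x\|$, whence $V_1(0)\le\rho^2/(1-\ell^2)$. Therefore

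$$
(1-\ell^2)\|y\|^2\le V_1(t)\le\frac{\rho^2e^{-2\nu t}}{1-\ell^2},\qquad 0\le t\le t_1.
$$

This is Eq. (7) on $[0,t_1]$. The initial values of the comparison solutions are bounded, and a subsequence $t_1\to\infty$ completes the proof of Theorem 1.

The distance from the XY model itself follows from Eq. (4). If $\|q(0)\|\le\beta$ and the XY solution starts from the same $p$, Gronwall's inequality gives $\|p-p_{XY}\|\le\beta(e^t-1)$, and so

$$
\|\varphi(t)-\varphi_{XY}(t)\|\le\beta e^t. \tag{9}
$$

No constant in this section depends on the size of the array.

## 5 The fold of the attractor

With $c=\Lambda s+b$, Eq. (2) reads

$$
\dot\varphi=-\sin\varphi-\Lambda\varphi+c. \tag{10}
$$

The correspondence between $(T,f)$ and $c\in\mathbb R^n$ is linear and one to one. Any state can thus be made an equilibrium by a choice of $T$ and $f$. Unstable manifolds of equilibria lie in $\mathcal A$. Eigenvalues will be numbered in increasing order.

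Every row of $M$ sums to zero, so $(\pi,\dots,\pi)$ is an equilibrium for $c=0$. If $\beta>1$, its unstable manifold has dimension greater than $k$. It cannot be mapped continuously and injectively into $\mathcal C$, and Theorem 2 follows. From now on,

$$
1/2<\beta'\le\beta\le1.
$$

The aim is to find a $k$-dimensional unstable manifold on which the Jacobian of $\overline K$ takes both signs.

### A tridiagonal form

Let $e_1,\dots,e_n$ be the branch unit vectors, with $e_1,e_2$ belonging to the two branches that leave the lower left corner. Put

$$
u=\frac{e_1+e_2}{\sqrt2},\qquad w=\frac{e_1-e_2}{\sqrt2},\qquad Y=u^\perp .
$$

Then $u\in\mathcal C$, $w\notin\mathcal C$ and $\mathcal Z\subset Y$. For numbers $d_3,\dots,d_n$ define

$$
\begin{aligned}
H(a,\Delta)&=\Lambda+\operatorname{diag}(a+\Delta,\,a-\Delta,\,d_3,\dots,d_n)\\
&=H(0,0)+a(uu^T+ww^T)+\Delta(uw^T+wu^T).
\end{aligned} \tag{11}
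$$

The matrix $H(a,0)$ has the eigenvector $u$, with eigenvalue $a$. Its restriction to $Y$ is called $B(a)$.

The $d_j$ can be chosen in $(-1,0)$, arbitrarily close to $-1$, with three properties.

**(a)** $Y$ has an orthonormal basis $w_1=w,w_2,\dots,w_{n-1}$ in which every $B(a)$ is tridiagonal, with strictly negative entries next to the diagonal.

**(b)** $H(-1,0)$ has $k$ negative and $m$ positive eigenvalues, and its negative eigenspace meets $\mathcal Z$ only in $0$.

**(c)** The $k$-th eigenvalue $\mu$ of $B(1)$ satisfies $0<\mu<1$.

To prove (a), note first that $\Lambda|_Y$ is irreducible in the basis $w,e_3,\dots,e_n$. Otherwise $\Lambda$ would commute with the projector onto a nonempty proper set of branches, and this projector would preserve $\mathcal Z$. No nonempty proper part of a mesh boundary supports a cycle, so each mesh would lie entirely inside or entirely outside the set. This is impossible, since adjacent meshes share a branch.

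Give the basis vector $w$ the diagonal value $0$, take the $d_j$ distinct and nonzero, and consider $\operatorname{diag}(0,d_3,\dots,d_n)+\tau\Lambda|_Y$ for small $\tau$. Its eigenvalues are simple. The eigenvector near $e_j$ has $w$-component

$$
\tau^r\sum_{j=i_0,\dots,i_r=w}\ \prod_{l=1}^r\frac{\Lambda_{i_li_{l-1}}}{d_j-d_{i_l}}+O(\tau^{r+1}),
$$

where the sum runs over the shortest paths from $j$ to $w$ in the graph of $\Lambda|_Y$. Different shortest paths give different monomials in the independent variables $1/(d_j-d_i)$. The sum is therefore nonzero for generic $d$.

Rescaling by $1/\tau$ shows that $w$ is a cyclic vector of $B(0)$ for some $d$. The polynomial $\det(w,B(0)w,\dots,B(0)^{n-2}w)$ is thus nonzero on a dense set of $d$. Orthonormalizing these vectors, with suitable signs, gives (a), because $a$ enters only the first diagonal entry. In particular every $B(a)$ has simple spectrum.

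For (b), the quadratic form of $H(-1,0)$ is negative definite on $\mathcal C$. On $\mathcal Z$ it is at least $\sum_{j\ge3}(1+d_j)x_j^2$, since $\beta\le1$. This is positive for $x\neq0$, because no cycle is supported on branches 1 and 2. Hence (b) holds. It follows that $B(-1)$ has exactly $k-1$ negative eigenvalues and no zero eigenvalue. Since $B(1)\ge B(-1)$, also $\mu>0$.

By continuity it is enough to prove $\mu<1$ when all $d_j=-1$. The form of $B(1)-1$ is then

$$
\langle x,\Lambda x\rangle-2\sum_{j\ge3}x_j^2. \tag{12}
$$

By Eq. (3) there is a unit cycle $\zeta$, vanishing on branches 1 and 2, with $\langle\zeta,\Lambda^+\zeta\rangle=\beta'$. Consider the $k$-dimensional space of vectors $x=x_0+\tau\Lambda^+\zeta$, with $x_0\in\mathcal C\cap Y$. On it,

$$
\langle x,\Lambda x\rangle=\tau^2\beta',\qquad \sum_{j\ge3}x_j^2\ge\langle\zeta,x\rangle^2=\tau^2\beta'^2.
$$

The form (12) is at most $\tau^2\beta'(1-2\beta')$, which is negative for $\tau\ne0$. For $\tau=0$ and $x_0\neq0$ it is negative because $w\notin\mathcal C$. The min-max principle gives (c).

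Fix such a $d$. Let $\lambda_1<\lambda_2<\dots$ be the eigenvalues of $B(1)$, so that $\lambda_k=\mu$, and choose $\sigma$ with

$$
\max(\lambda_{k-1},\mu/2)<\sigma<\mu.
$$

### Volumes and positivity

Let $G(t)=G_\infty+O(e^{-\sigma t})$ be symmetric. The wedge product $\omega$ of $j$ solutions of $\dot v=-G(t)v$ solves $\dot\omega=-G^{[j]}(t)\omega$, where $G^{[j]}$ is the additive compound matrix.

Let $g_j$ be the sum of the $j$ lowest eigenvalues of $G_\infty$, and $\Omega_j$ the unit wedge product of their eigenvectors. By Gronwall's inequality the propagator satisfies

$$
|\Phi_j(t',t)|\le Ce^{-g_j(t'-t)},\qquad t'\ge t\ge0.
$$

If the $j$-th and $(j+1)$-th eigenvalues differ, variation of constants gives

$$
e^{g_jt}\omega(t)\to\kappa\,\Omega_j\qquad(t\to+\infty). \tag{13}
$$

The number $\kappa$ is a nonzero linear functional of the initial value. It depends continuously on parameters when the bound on $G-G_\infty$ is uniform.

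Apply this to $G(t)=B(\tanh t)$, using the basis of products $w_{i_1}\wedge\dots\wedge w_{i_j}$ with increasing indices. By (a), an off-diagonal entry of $G^{[j]}$ moves one index by one step, without changing the order. Thus $-G^{[j]}$ is irreducible with nonnegative off-diagonal entries. Consequently $\Phi_j(t',t)$ has positive entries for $t'>t$. By the Perron–Frobenius theorem, the product of the $j$ lowest eigenvectors of any $B(a)$ can be taken with positive coordinates. This is the total positivity of Schwarz [16]. Its use for transversality is due to Fusco and Oliva [17].

For $j=k-1$ and $j=k$ write $\kappa=\langle\eta_j(t),\omega(t)\rangle$, where

$$
\eta_j(t)=\lim_{t'\to\infty}e^{g_jt'}\Phi_j(t',t)^T\Omega_j.
$$

This is a nonzero, nonnegative solution of the adjoint equation, and $|\eta_j(t)|\le Ce^{g_jt}$ for $t\ge0$. All its coordinates are positive, because $\eta_j(t)=\Phi_j(t+1,t)^T\eta_j(t+1)$.

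Let $U$ be the space of solutions of $\dot v=-B(\tanh t)v$ that are bounded as $t\to-\infty$. It has dimension $k-1$ and tends to the negative eigenspace of $B(-1)$. The product $\omega_U$ of a suitably oriented basis therefore has positive coordinates for very negative $t$, and then for all $t$. Hence

$$
e^{g_{k-1}t}\omega_U(t)\to\kappa_0\,\Omega_{k-1},\qquad \kappa_0=\langle\eta_{k-1},\omega_U\rangle>0. \tag{14}
$$

Let $S$ be the $m$-dimensional space of solutions that are $O(e^{-\sigma t})$ as $t\to+\infty$. A nonzero element of $U\cap S$ would give $\omega_U=O(e^{-(g_{k-2}+\sigma)t})$. This contradicts Eq. (14), since $\sigma>\lambda_{k-1}$. So $U\oplus S$ is the space of all solutions in $Y$.

### The connecting orbit

Choose $\alpha_j$ near $\pi$ with $\cos\alpha_j=d_j$. For small $\epsilon,\gamma$ prescribe the equilibrium

$$
\varphi^+=(\gamma+\epsilon,\ \gamma-\epsilon,\ \alpha_3,\dots,\alpha_n),\qquad c=\sin\varphi^++\Lambda\varphi^+.
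$$

Since $\Lambda(0,0,\pi,\dots,\pi)^T=0$, this $c$ can be made arbitrarily small. The linearization at $\varphi^+$ is $\dot v=-H^+v$, with

$$
H^+=H(\cos\gamma\cos\epsilon,\,-\sin\gamma\sin\epsilon). \tag{15}
$$

By (c), the $k$ lowest eigenvalues of $H(1,0)$ are $\lambda_1,\dots,\lambda_k$, and they are simple. The symbols $\mu$, $g_j$ and $\Omega_j$, for $j\le k$, will also denote their smooth continuations to $H^+$. Let $z$ be a smoothly chosen unit eigenvector for $\mu$, with sign such that $\Omega_k=z\wedge\Omega_{k-1}$. If $\gamma=0$, then $z\in Y$.

The deviation $x=\varphi-\varphi^+$ obeys

$$
\dot x+\Lambda x+\sin(\varphi^++x)-\sin\varphi^+=0. \tag{16}
$$

At $\epsilon=\gamma=0$ this has the solution $x^0=\sqrt2\,\theta(t)u$, with $\theta$ from Eq. (1). It starts from the equilibrium $\varphi^-=(\pi,\pi,\alpha_3,\dots,\alpha_n)$. By (b), $\varphi^-$ is hyperbolic and has a $k$-dimensional unstable manifold $W$. Both persist for small $\epsilon,\gamma$.

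Consider Eq. (16) in the Banach space of $C^1$ functions for which $x$ and $\dot x$ are bounded for $t\le0$ and $O(e^{-\sigma t})$ for $t\ge0$. Its linearization at $x^0$ is $d/dt+H(\tanh t,0)$. With this weight it has exponential dichotomies on both half-lines.

By Palmer's lemma [18], such an operator is onto if the solutions admissible on the left and those admissible on the right together span all solutions. Here these spaces are $\mathbb R\dot x^0\oplus U$ and $\mathbb R\dot x^0\oplus S$. The operator is therefore onto, with kernel $\mathbb R\dot x^0$.

Fixing $\langle u,x(0)\rangle$, the implicit function theorem gives a $C^1$ family of solutions $x(t;\epsilon,\gamma)$. Each orbit stays near $\varphi^-$ for all sufficiently negative times, so it lies in $W$.

For $t\ge0$ write $\dot x=-H^+x+R$, where $R=O(e^{-2\sigma t})$ and $2\sigma>\mu$. The components of $x$ with eigenvalue below $\sigma$ are obtained by integrating $R$ from $+\infty$, and are $O(e^{-2\sigma t})$. Those with eigenvalue above $\mu$ are $o(e^{-\mu t})$. Thus

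$$
e^{\mu t}x\to Zz,\qquad e^{\mu t}\dot x\to-\mu Zz,\qquad
Z=\langle z,x(0)\rangle+\int_0^\infty e^{\mu t}\langle z,R\rangle\,dt. \tag{17}
$$

The integral and its parameter derivatives converge uniformly. Hence $Z(\epsilon,\gamma)$ is $C^1$, and $Z(0,0)=0$.

### The slow mode is excited

The derivative $\xi=\partial_\epsilon x$ at $\epsilon=\gamma=0$ lies in $Y$ and solves

$$
\dot\xi=-B(\tanh t)\,\xi+\sqrt2\,(1-\tanh t)\,w. \tag{18}
$$

The argument leading to Eq. (17) applies also to $\xi$. Since $z\perp x^0$ whenever $\gamma=0$, it gives $e^{\mu t}\xi\to\partial_\epsilon Z(0,0)\,z$.

Consider the Melnikov-type quantity

$$
P(t)=\langle\eta_k(t),\ \xi(t)\wedge\omega_U(t)\rangle.
$$

By Eq. (18),

$$
\dot P=\sqrt2\,(1-\tanh t)\,\langle\eta_k,\ w_1\wedge\omega_U\rangle>0.
$$

The inequality holds because $\eta_k$ and $\omega_U$ have positive coordinates, and placing the first basis vector $w_1$ in front introduces no signs.

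One can write $P=\langle\chi,\xi\rangle$, where $\chi$ is defined by $\langle\chi,v\rangle=\langle\eta_k,v\wedge\omega_U\rangle$. This $\chi$ solves the adjoint equation and is orthogonal to $U$. By the dichotomy it tends to zero as $t\to-\infty$. Since $\xi$ is bounded, $P(-\infty)=0$, and so $P(+\infty)>0$.

On the other hand, $|P(t)|\le Ce^{\mu t}|\xi(t)|$ for $t\ge0$. It follows that

$$
\partial_\epsilon Z(0,0)\ne0. \tag{19}
$$

### The slow mode is tilted

Let $\Omega_{\mathcal C}$ be a unit $k$-vector spanning $\mathcal C$. Near $(a,\Delta)=(1,0)$ define

$$
F(a,\Delta)=\langle\Omega_{\mathcal C},\Omega_k(a,\Delta)\rangle,
$$

where $\Omega_k(a,\Delta)$ is the continuously chosen product of the $k$ lowest eigenvectors of $H(a,\Delta)$.

The reflection $1-2uu^T$ transforms $H(a,\Delta)$ into $H(a,-\Delta)$. It reverses $\Omega_{\mathcal C}$. It fixes $\Omega_k(a,0)$, whose factors lie in $Y$. By continuity,

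$$
F(a,-\Delta)=-F(a,\Delta). \tag{20}
$$

Moreover, $F$ does not vanish on any open set. Indeed, for $\Delta>0$ the matrix $H(a,\Delta)$ is irreducible and tridiagonal in the basis $u,w_1,\dots,w_{n-1}$, so its spectrum is simple. Hence $F^2$ extends to a real analytic function on the whole half-plane $\Delta>0$. By (b), this function is nonzero near $(-1,0)$.

### The change of sign

Complete $\dot x$ to a basis $\dot x,v_1,\dots,v_{k-1}$ of the solutions of the variational equation that are tangent to $W$. Choose it continuously in $(\epsilon,\gamma)$, with $v_1\wedge\dots\wedge v_{k-1}=\omega_U$ at $(0,0)$. The function

$$
J(t)=\langle\Omega_{\mathcal C},\ \dot x\wedge v_1\wedge\dots\wedge v_{k-1}\rangle
$$

is the Jacobian of $\overline K:W\to\mathcal C$ along the orbit, in a continuously oriented frame.

At $\epsilon=\gamma=0$, property (b) gives $J(t_0)\neq0$ for some very negative $t_0$. The sign of $J(t_0)$ is then the same for all small $\epsilon,\gamma$. At the other end, Eqs. (13), (14), (15) and (17) give

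$$
\lim_{t\to+\infty}e^{g_kt}J(t)=-\mu\,\kappa(\epsilon,\gamma)\,Z(\epsilon,\gamma)\,F(\cos\gamma\cos\epsilon,\,-\sin\gamma\sin\epsilon). \tag{21}
$$

Here $\kappa(\epsilon,\gamma)$ is continuous and $\kappa(0,0)=\kappa_0>0$.

By Eq. (19), $Z(\epsilon_0,0)\ne0$ for every small $\epsilon_0>0$. Near $(\epsilon_0,0)$ the function $Z$ has a constant sign. The map $(\epsilon,\gamma)\mapsto(a,\Delta)$ is a local diffeomorphism there, since $a\pm\Delta=\cos(\gamma\pm\epsilon)$. One can therefore choose $(\epsilon,\gamma)$ arbitrarily near $(\epsilon_0,0)$ with $F\ne0$.

By Eq. (20), the limits (21) for $(\epsilon,\gamma)$ and $(\epsilon,-\gamma)$ have opposite signs. For one of these two choices, $J$ takes both signs.

The manifold $W$ is an injectively immersed copy of $\mathbb R^k$. A continuous injective map from $\mathbb R^k$ to $\mathbb R^k$ has the same local degree at every point, so its Jacobian cannot take both signs. Hence $\overline K$ is not injective on $W\subset\mathcal A$. Two distinct states with the same $p$ have different $q$, and so different mesh currents. This proves Theorem 2.

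The two signs of the Jacobian survive small changes of $T$ and $f$, so the fold occurs on an open set of parameters.

For $\beta<1$ the two states also have different future cut phases. Otherwise, by analyticity in time, their cut phases would agree for all $t$. Their difference $y\in\mathcal Z$ would then be bounded on the whole line and obey

$$
\frac{d}{dt}|y|^2\le-2\Big(\frac1\beta-1\Big)|y|^2,
$$

which forces $y=0$. Thus no closed first order equation for $p$ describes the attractor.

The static problem behaves differently. The equation $q=-\Lambda^+\sin(p+s+q)$ is a contraction for every $\beta<1$. For branch inductances $1/2<L<1$, the cut phases therefore still determine the equilibria, although they need not determine the motion.

## 6 Mutual inductances and array size

Consider $N\times N$ arrays whose inductances depend only on the relative position of two meshes. Write $\beta_N$ and $\beta'_N$ for the parameters (3). An $(N-1)\times(N-1)$ subarray avoids the lower left mesh, so

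$$
\beta_{N-1}\le\beta'_N\le\beta_N.
$$

Let $N_*$ be the largest $N$ with $\beta_N\le1/2$, when it exists. The array is reducible for $N\le N_*$ and is not reducible for $N\ge N_*+2$. Only one size is left undecided.

The matrix $MM^T$ is the Dirichlet Laplacian on the meshes, with lowest eigenvalue $8\sin^2[\pi/(2N+2)]$. In the model of Refs. [3,4], where $\mathcal L$ is $L'$ times the identity, the array is therefore

$$
\text{reducible if }\ L'\le4\sin^2\frac{\pi}{2N+2},\qquad \text{not reducible if }\ L'>4\sin^2\frac{\pi}{2N}.
$$

Both bounds are asymptotic to $\pi^2/N^2$.

More generally, suppose that the Fourier symbol of $\mathcal L$ lies between two positive multiples of $L|\mathbf k|^\alpha$, with $0\le\alpha\le2$. Then $\beta_N$ lies between two positive multiples of $LN^{2-\alpha}$.

For the upper bound, Hölder's inequality gives $\langle I,\mathcal LI\rangle\le CL|M^TI|^{\alpha}|I|^{2-\alpha}$, and $|I|\le CN|M^TI|$. For the lower bound take the lowest Dirichlet mode. Since $|\hat I|^2\le N^2|I|^2$, at most a fraction $1/4\pi$ of its Fourier weight lies in $|\mathbf k|\le1/N$. Thus $\langle I,\mathcal LI\rangle\ge C^{-1}LN^{-\alpha}|I|^2$, while $|M^TI|^2\le CN^{-2}|I|^2$.

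Branch inductances have $\alpha=2$, and their threshold is independent of size. The magnetostatic interaction of a planar current sheet has $\alpha=1$. For it $N_*$ is of order $1/L$ at small $L$, which is the familiar screening length of Pearl [19,5,6].

## 7 Conclusions

The first conclusion is that the $L\to0$ limit of Ref. [1] extends to an exact reduction on the whole range $\beta\le1/2$. The attractor remains a torus of cut phases, and its dynamics is the XY model with the correction bounded in Eq. (6).

The second conclusion is that this range cannot be enlarged. With branch inductances, the threshold is $L=\Phi_0/4\pi i_c$ for every rectangular array with at least two cells. With translation invariant mutual inductances, the critical size is determined to within one lattice spacing.

The fold constructed here uses nonuniform bias and flux, and lies on the unstable manifold of a state of high energy. The threshold for a prescribed uniform field may be larger. Junction capacitances, and the window $\beta'\le1/2<\beta$ for a general inductance matrix, are not treated.
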